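# Slotted Aloha with Multiple Base Stations: Short Proofs via the Decoding Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two theorems of Jakovetić, Bajović, Vukobratović, and Crnojević on slotted Aloha with randomly placed base stations: the exact decoding probability under non-cooperative decoding, and the lower bound under temporal cooperation. Both follow from one identity. Let $v$ be the area of the set of points at which a base station would decode a given user. Then $m$ independently placed base stations all miss that user with probability $\mathbb E(1-v)^m$. Expanding the power gives the exact formula, and concavity gives the bounds. The argument also raises the guaranteed threshold load from $H^\star/(4\delta)$ to $H^\star/\delta$, where $H^\star$ is the single-base station threshold and $\delta$ is the average number of base stations that hear a user.

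**Keywords:** Slotted Aloha, successive interference cancellation, multiple base stations, threshold load, random sets.

## I. Introduction

We revisit the analysis of framed slotted Aloha with multiple base stations in [1]. There, $n$ users and $m$ base stations are scattered independently over a unit square, and a station hears the users within distance $r$. Reference [1] proves two theorems on the probability that a given user is decoded. Theorem 1 of [1] computes it for *non-cooperative decoding*, where stations read only collision-free slots. Theorem 6 of [1] bounds it from below for *temporal cooperation*, where each station runs successive interference cancellation (SIC) over its own slots. The linear growth of throughput in $m$ and the positive threshold load are derived there from these two theorems.

We prove both theorems in full by a common argument. The original proofs first condition on the stations near the user, and must then handle the dependence among them. We condition on the users instead. This fixes the region in which a station would decode the given user, and the stations become $m$ independent attempts to hit that region. The exact formula is then the binomial theorem, and the lower bounds of both theorems say that a concave function lies above its chord. The second theorem comes out stronger, with the load $4\delta G$ replaced by $\delta G$. Jensen's inequality adds an upper bound, which determines the threshold of temporal cooperation exactly.

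We next place the argument in the literature. Reference [2] introduces SIC across packet replicas, and [3] analyzes it through erasure decoding on graphs. Reference [4] is a conference precursor of [1] and sketches the same proof of the non-cooperative formula. Reference [5], another precursor, obtains the threshold bound $H^\star/(8e\delta)$, which [1] improves to $H^\star/(4\delta)$. Reference [6] extends the model to directional antennas and gives upper bounds on throughput. We know of no proof of either theorem other than those in [1], [4], [5].

Our tools are classical. Conditioning on the transmitters to make receivers independent is used in [7] for multiple antennas, where an alternating binomial formula also appears, and in [8] for on-off fading. Writing the moments of a random area as integrals of inclusion probabilities is Robbins' formula [9], a standard device in coverage theory [10]. Two steps are retained from [1]: computing the probability that a union of disks holds no interferer, and comparing with a single-base station system through monotonicity and Chebyshev's inequality. Our contribution is to organize the analysis around the decoding region, which makes the other steps of the original proofs unnecessary.

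**Paper organization.** Section II sets up the model, and Section III describes the decoders and the decoding region. Section IV states the results. Section V compares the proofs with the original ones, and Section VI concludes. Proofs not given in Section IV are in the supplementary material at the end.

**Notation.** We write $\mathbf B(q,s)$ for the closed disk with center $q$ and radius $s$, and $|S|$ for the area of a set $S$. Throughout, $p:=\pi r^2$.

## II. Model and preliminaries

This section recalls the model and the metrics of [1].

### A. System model

**Transmission protocol.** There are users $U_1,\dots,U_n$, base stations $B_1,\dots,B_m$, and $\tau$ slots in a frame. Each user independently draws a degree from a fixed distribution $\Lambda=(\Lambda_1,\dots,\Lambda_{s_{\max}})$, with $s_{\max}\le\tau$. It sends its packet in a uniformly chosen set of that many slots. A station hears exactly the users within distance $r$, where $0<r\le 1/4$.

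**Placement model.** The positions $u_i$ of the users and $b_l$ of the stations are uniform on $\mathcal A=[-1/2,1/2]^2$. They are independent of one another and of the slot choices. A point $q$ is *nominal* if $q\in[-1/2+2r,\,1/2-2r]^2$, in which case $\mathbf B(q,2r)\subseteq\mathcal A$. A nominally placed user is heard by exactly $d$ stations with probability
$$\Delta_d=\binom md p^d(1-p)^{m-d}.$$

### B. Single base station systems

Suppose one station hears $k$ users. In each iteration of SIC, it collects every user that is alone in some slot and cancels all replicas of those users. It halts when no slot holds exactly one remaining user. Let $f_\tau(k)$ be the probability that a given user is eventually collected.

As in [1], [3], let $\rho(H)$ be the probability that a given one of $\lfloor H\tau\rfloor$ users is collected within $s$ iterations, in the limit $\tau\to\infty$ followed by $s\to\infty$. The threshold $H^\star$ is the supremum of the $H'\ge0$ such that $\rho=1$ on $(0,H']$. Capping the number of iterations cannot help the decoder, so
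$$\liminf_{\tau\to\infty} f_\tau(\lfloor H\tau\rfloor)\ \ge\ \rho(H). \tag{1}$$
We need no other property of $\rho$.

### C. Performance metrics

A user is *collected* if at least one station collects it. By symmetry, it suffices to study $\mathbb P(U_1\text{ coll.})$. Let $P^{\mathrm o}$ be this probability conditioned on $u_1$ being nominal (on $u_1=0$ if $r=1/4$). The nominal points have total area $(1-4r)^2$, so for every decoder
$$(1-4r)^2P^{\mathrm o}\ \le\ \mathbb P(U_1\text{ coll.})\ \le\ (1-4r)^2P^{\mathrm o}+8r-16r^2. \tag{2}$$

In the *asymptotic setting*, $n,m,\tau\to\infty$ and $r\to0$, with $mp\to\delta>0$ and $n/(\tau m)\to G>0$. Then $np/\tau\to\delta G$, and (2) gives $\mathbb P(U_1\text{ coll.})-P^{\mathrm o}\to0$. A collected user must be heard by some station, so $\limsup\mathbb P(U_1\text{ coll.})\le1-e^{-\delta}$.

The *threshold load* $G^\star(\delta)$ is the supremum of the $G$ for which $\mathbb P(U_1\text{ coll.})\to1-e^{-\delta}$ along every such sequence of systems. It is zero if there is no such $G$. For a coverage requirement $1-\epsilon$, the *maximal peak throughput* $T^\star$ is the supremum of $G\liminf\mathbb P(U_1\text{ coll.})$ over $G>0$ and $\delta\ge\ln(1/\epsilon)$.

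## III. Decoding algorithms

Under *temporal cooperation*, every station runs the SIC of Subsection II-B on the users it hears, with no help from other stations.

Under *non-cooperative decoding*, $\Lambda_1=1$, and a station collects the users that are alone in their slots. With one replica per user, cancellation affects no other slot. This is therefore the special case $\Lambda_1=1$ of temporal cooperation.

Under *spatio-temporal cooperation*, the stations first carry out temporal cooperation. They then exchange decoded packets, cancel them, and repeat.

**Geometric representation of decoding.** Consider either of the first two decoders. Fix a nominal point $q$ and condition on $u_1=q$. Define the *decoding region* and its area by
$$V:=\{x\in\mathbf B(q,r):\ \text{a station placed at }x\text{ would collect }U_1\},\qquad v:=|V|\in[0,p].$$
The region depends only on the users' positions and slots. Membership of $x$ in $V$ is determined by the slots and by which of the disks $\mathbf B(u_i,r)$ contain $x$. It is thus jointly measurable in $x$ and the users' data, and Fubini's theorem applies.

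## IV. Performance analysis

We first state the identity that underlies all the results, and then treat each decoder in turn.

### A. The decoding region

Let $K-1$ be binomial with $n-1$ trials and success probability $p$, and put $\sigma:=\mathbb E f_\tau(K)$.

**Lemma 1 (Decoding region).** Under non-cooperative decoding or temporal cooperation, for every nominal $q$,
$$\mathbb P(U_1\text{ coll.}\mid u_1=q)=1-\mathbb E(1-v)^m,\qquad \mathbb E v=p\sigma. \tag{3}$$
Consequently,
$$\bigl(1-(1-p)^m\bigr)\,\sigma\ \le\ P^{\mathrm o}\ \le\ 1-(1-p\sigma)^m. \tag{4}$$

Here $\sigma$ is the success probability of a single station in range of $U_1$. The lower bound is what we would get by consulting only one such station. The upper bound is what we would get if the stations succeeded independently.

### B. Non-cooperative decoding

Draw $k$ independent uniform points from a disk of unit area, and center a disk of unit area at each of them. Let $\alpha_k\in[1,4]$ be the area of the union of these $k$ disks, and let $\mu_k$ be its distribution. Note that $\alpha_1=1$.

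**Theorem 2 (Non-cooperative: Decoding probability).** Under non-cooperative decoding, the following hold.

(a) For $0<r\le1/4$, the bounds (2) hold with
$$P^{\mathrm o}=\sum_{k=1}^m(-1)^{k-1}\zeta_k\int_{[1,4]}\Bigl(1-\frac{pa}{\tau}\Bigr)^{n-1}d\mu_k(a),\qquad \zeta_k=\sum_{d=k}^m\binom dk\Delta_d=\binom mk p^k. \tag{5}$$

(b) In the asymptotic setting,
$$\mathbb P(U_1\text{ coll.})\ \to\ L:=\sum_{k=1}^\infty(-1)^{k-1}\frac{\delta^k}{k!}\int_{[1,4]}e^{-\delta Ga}\,d\mu_k(a), \tag{6}$$
and
$$(1-e^{-\delta})\,e^{-\delta G}\ \le\ L\ \le\ 1-\exp\bigl(-\delta e^{-\delta G}\bigr). \tag{7}$$

This is Theorem 1 of [1], together with a closed form for $\zeta_k$ and the upper bound in (7). In [1], $P^{\mathrm o}$ is also conditioned on $U_1$ being active in a specified slot. By the symmetry of the slots, this does not change its value.

**Corollary 3 (Non-cooperative: Threshold and peak throughput).** We have $G^\star(\delta)=0$ and $T^\star\ge\dfrac{1-\epsilon}{e\ln(1/\epsilon)}$.

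*Proof:* The upper bound in (7) is strictly below $1-e^{-\delta}$ for every $G>0$. For the throughput, use the lower bound in (7) with $\delta=\ln(1/\epsilon)$ and $G=1/\delta$. ∎

### C. Temporal cooperation

**Theorem 4 (Temporal cooperation: Decoding probability lower bound).** Under temporal cooperation in the asymptotic setting, for every $H>\delta G$,
$$\liminf\mathbb P(U_1\text{ coll.})\ \ge\ (1-e^{-\delta})\,\rho(H).$$

Theorem 6 of [1] is the case $H=4(1+\eta)\delta G$, with $\eta>0$ arbitrary. The wider range of $H$ improves both of its corollaries by a factor of four.

**Corollary 5 (Temporal cooperation: Threshold and peak throughput).** We have $G^\star(\delta)\ge H^\star/\delta$ and $T^\star\ge H^\star\dfrac{1-\epsilon}{\ln(1/\epsilon)}$.

*Proof:* If $G<H^\star/\delta$, pick $H\in(\delta G,H^\star)$. Then $\rho(H)=1$, and Theorem 4 gives $\mathbb P(U_1\text{ coll.})\to1-e^{-\delta}$. For the throughput, set $\delta=\ln(1/\epsilon)$ and let $G$ increase to $H^\star/\delta$. ∎

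The upper bound in (4) gives a converse, which is not needed for the results above. Let $H^\infty$ be the threshold of single-base station SIC with no cap on the iterations. That is, $H^\infty$ is the supremum of the $H>0$ with $f_\tau(\lfloor H\tau\rfloor)\to1$, or zero if there are none. By (1), $H^\infty\ge H^\star$.

**Corollary 6 (Temporal cooperation: Exact threshold).** We have $G^\star(\delta)=H^\infty/\delta$.

### D. Spatio-temporal cooperation

This decoder begins with temporal cooperation, so it collects every user that temporal cooperation collects. Theorem 4 and Corollary 5 therefore apply to it unchanged.

## V. Discussion

**The exact formula.** The proof in [1] conditions on the set of stations in range of the user and applies inclusion–exclusion within that set. It then removes the conditioning term by term, derives the stations' conditional density, and sums over all sets. The passage to the limit uses a uniform estimate and a Poisson approximation, and the lower bound needs a further argument. Here, expanding $(1-v)^m$ performs the inclusion–exclusion over all $m$ stations at once, with nothing to undo afterwards. The resulting coefficients $\binom mk p^k$ make the limit a direct case of dominated convergence.

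**The factor of four.** Reference [1] bounds the users heard by a station in range of $q$ by all the users in $\mathbf B(q,2r)$, a disk of area $4p$. Computing $\mathbb Ev$ involves one point $x$ at a time, and hence only the disk $\mathbf B(x,r)$, of area $p$.

**Scope.** Identity (3) requires that each station decode alone. It gives no upper bound when stations exchange packets, and we do not revisit Lemma 4 of [1] on spatial cooperation. The and-or-tree estimate in [1] is a heuristic and plays no part here.

## VI. Conclusion

We derived both theorems of [1] from the area of one random set. Its moments give the exact decoding probability of non-cooperative decoding. Its mean gives the lower bounds of both theorems, a fourfold improvement of the threshold guarantee, and the exact threshold of temporal cooperation. The exact threshold of spatio-temporal cooperation is not determined by this method.

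## Supplementary material

### A. Proof of Lemma 1

User $U_1$ is collected exactly when some $b_l$ lies in $V$. Given the users' positions and slots, the $b_l$ fall in $V\subseteq\mathcal A$ independently, each with probability $v$. This proves the first identity in (3).

Fix $x\in\mathbf B(q,r)$. Since $\mathbf B(x,r)\subseteq\mathcal A$, a station at $x$ hears $U_1$, and it hears each other user independently with probability $p$. Slots are independent of positions, so this station faces a single-base station system with $K$ users. Thus $\mathbb P(x\in V)=\sigma$, and integrating over $x$ gives $\mathbb Ev=p\sigma$.

The function $g(t)=1-(1-t)^m$ is concave on $[0,p]$ with $g(0)=0$, so $g(v)\ge (v/p)\,g(p)$. Taking expectations and applying Jensen's inequality,
$$\sigma g(p)\le\mathbb Eg(v)\le g(p\sigma).$$
Neither bound depends on $q$, so (4) follows. ∎

### B. Proof of Theorem 2

**Part (a).** Points $x_1,\dots,x_k\in\mathbf B(q,r)$ all belong to $V$ exactly when no other user both lies in $W=\bigcup_j\mathbf B(x_j,r)\subseteq\mathcal A$ and picks the slot of $U_1$. Whichever slot that is, each other user does so independently with probability $|W|/\tau$. If the $x_j$ are independent and uniform on $\mathbf B(q,r)$, then by scaling $|W|$ is distributed as $p\alpha_k$. By Fubini's theorem,
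$$\mathbb Ev^k=\int_{\mathbf B(q,r)^k}\mathbb P(x_1,\dots,x_k\in V)\,dx_1\cdots dx_k=p^k\int_{[1,4]}\Bigl(1-\frac{pa}\tau\Bigr)^{n-1}d\mu_k(a), \tag{8}$$
which does not depend on $q$. The binomial theorem turns (3) into
$$P^{\mathrm o}=\sum_{k=1}^m(-1)^{k-1}\binom mk\,\mathbb Ev^k,$$
and substituting (8) gives (5). The two expressions for $\zeta_k$ agree because $\binom dk\binom md=\binom mk\binom{m-k}{d-k}$.

**Part (b).** For fixed $k$, we have $\binom mk p^k\to\delta^k/k!$. The integrand in (5) lies in $[0,1]$ and tends to $e^{-\delta Ga}$. Once $mp\le\delta+1$, the $k$-th term of (5) is at most $(\delta+1)^k/k!$ in absolute value. Dominated convergence, in $a$ and then in $k$, gives $P^{\mathrm o}\to L$, and (6) follows from (2).

Finally, (8) with $k=1$ gives $\sigma=(1-p/\tau)^{n-1}\to e^{-\delta G}$, so (7) is the limit of (4). ∎

### C. Proof of Theorem 4

We first check that $f_\tau$ is non-increasing, by the usual stopping set argument [11]. Call a set of users a *stopping set* if no slot is used by exactly one of its members. The users left when SIC halts form such a set. Conversely, no member of a stopping set can be the first of that set to be collected. So a user is lost exactly when it belongs to a stopping set, and adding a user to the system preserves all stopping sets. Hence $f_\tau(k+1)\le f_\tau(k)$, and
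$$\sigma\ \ge\ \mathbb P(K\le H\tau)\,f_\tau(\lfloor H\tau\rfloor). \tag{9}$$

The mean of $K/\tau$ tends to $\delta G$, and its variance is at most $np/\tau^2\to0$. By Chebyshev's inequality, $K/\tau\to\delta G$ in probability. For $H>\delta G$, (9) and (1) therefore give $\liminf\sigma\ge\rho(H)$. The theorem now follows from (2) and the lower bound in (4). ∎

### D. Proof of Corollary 6

If $\delta G<H^\infty$, pick $H>\delta G$ with $f_\tau(\lfloor H\tau\rfloor)\to1$. Then $\sigma\to1$ by (9), so $\mathbb P(U_1\text{ coll.})\to1-e^{-\delta}$ by (2) and (4).

If $\delta G>H^\infty$, pick $H\in(H^\infty,\delta G)$, so that $f_\tau(\lfloor H\tau\rfloor)\not\to1$. Take the systems with $m=\tau=\lceil\sqrt{n/G}\,\rceil$ and $p=\delta/m$, along which $\tau$ runs through all large integers. By monotonicity,
$$\sigma\le f_\tau(\lfloor H\tau\rfloor)+\mathbb P(K<H\tau),$$
and the last term tends to zero. Hence there is $c<1$ such that $\sigma\le c$ for infinitely many $n$. By (2) and the upper bound in (4),
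$$\liminf\mathbb P(U_1\text{ coll.})\le1-e^{-c\delta}<1-e^{-\delta}.$$
The two cases together give $G^\star(\delta)=H^\infty/\delta$. ∎
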